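# Global Energy Transport of Charged Particles with Drag Force: Proof of the Energy Barrier and the Optimal Damping Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract** This paper studies a charged particle that bounces between a fixed block and an oscillating block under an electric field and a drag force. Earlier simulations at one set of parameters suggested that every orbit tends to a fixed point or to an invariant spanning curve, the "energy barrier". We prove this for all initial conditions at those parameters. We also prove it for every drag law $V^\gamma$, $\gamma\ge1$, away from two families of resonant terminal velocities, whenever the small damping $\delta$ and the wall amplitude $\varepsilon$ satisfy $\delta\ge C\varepsilon^{3/2}\log(1/\varepsilon)$. The exponent $3/2$ is optimal, and the logarithm cannot be replaced by a constant: for $\delta=O(\varepsilon^{3/2})$ the system has chaotic orbits.

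## 1. Introduction

Fermi proposed that particles can gain energy from repeated collisions with moving scatterers [1]. In a real medium this gain competes with dissipation, and Fermi-Ulam models with friction or drag have been widely studied [2-4]. Zhang, Luo and Ding [5] combined a constant electric force with linear drag. At one set of parameters they found numerically two types of asymptotic behavior: convergence to a fixed point, and convergence to a spanning curve near the terminal velocity. They suggested that the same picture applies to power-law drag.

The rigorous theory of dissipative twist maps does not settle these claims. Dissipative KAM theory [6] is uniform in the damping, but it is local and adjusts a parameter to keep the rotation number Diophantine. Massetti [7] obtained attracting circles for general analytic perturbations when the damping is at least of order $\sqrt\varepsilon$, or of order $\varepsilon$ near a Diophantine frequency. Kong, Massetti and Wang [8] obtained a globally attracting graph for conformally symplectic maps whose forcing has $C^1$ size at most $(1-\sqrt\lambda)^2$, where $\lambda$ is the contraction factor. Breakdown is studied in [9]. At the parameters of [5], $(1-\sqrt\lambda)^2\approx2.6\times10^{-5}$, whereas the effective forcing is about $0.1$. Moreover, the curve coexists with other attractors, and none of these results classifies all orbits in that situation.

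In this paper, such a classification will be proved, with a number of coexisting attractors that may be arbitrarily large. A global quasi-invariant first controls the passage through all resonances. An interpolation argument then shows that exponentially weak damping brings a captured orbit to rest. The barrier and its basin are constructed next. Finally, the classification is shown to fail below the threshold. No simulation is used.

## 2. System Description and Modeling

We use the dimensionless model of [5]. The field acts along the direction of motion, and the oscillating block changes the velocity while its displacement is neglected. During a round trip of length $2$,

$$dV/dt=\delta_2-\delta_1V^\gamma,\qquad \gamma\ge1. \tag{1}$$

Write $\delta=\delta_2$. The terminal velocity is $\bar V=(\delta_2/\delta_1)^{1/\gamma}$, and the terminal flight time is $\omega=2/\bar V$. A particle leaving with speed $V$ returns after a time $\tau(V)$ with speed $W(V)$. The mapping is

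$$T:\quad \phi_{n+1}=\phi_n+\tau(V_n),\qquad V_{n+1}=|W(V_n)-2\varepsilon\sin\phi_{n+1}|. \tag{2}$$

For $\gamma=1$ this is the mapping of [5].

Along a flight, $dV/dx=\delta_2/V-\delta_1V^{\gamma-1}$, which decreases with $V$. Hence $\det DT=W'\in(0,1)$ wherever the absolute value is inactive. Also $\tau'<0$, so we may regard $V$ and $W$ as functions of $\tau$. Define

$$p(\tau)=-\frac{V+W}{2\delta},\qquad f(\tau)=\frac{W-V}{\delta},\qquad m=p',\qquad \kappa=\frac{2\varepsilon}{\delta}.$$

The function $f$ is increasing and $f(\omega)=0$. Put $\tau_n=\phi_{n+1}-\phi_n$, $d_n=\tau_n-\tau_{n-1}$ and $\Delta p_n=p(\tau_n)-p(\tau_{n-1})$. A bar denotes the mean of the values at $n-1$ and $n$. When the absolute value is inactive, Eq.(2) becomes

$$\Delta p_n+\bar f_n=\kappa\sin\phi_n. \tag{3}$$

The fixed points are given by $\tau=2\pi k$ and $\kappa\sin\phi=f(2\pi k)$, with $k\ge1$. We call $2\pi k$ a *resonance*, and an interval $[2\pi k,2\pi(k+1)]$ a *cell*. The interval between $\tau_{n-1}$ and $\tau_n$ is the *$n$-th step*.

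## 3. Analytical Results and Manifold-Based Analysis

### 3.1. Overview of the Energy Transport Behaviors

**Theorem 1.** *Fix $\gamma\ge1$ and $\bar V>0$ with $\omega\notin\pi\mathbb Z$. There are $C,\delta_0,\varepsilon_0>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and*

$$C\varepsilon^{3/2}\log(1/\varepsilon)\le\delta\le\delta_0, \tag{4}$$

*then $T$ has an exponentially attracting invariant $C^1$ graph*

$$\Gamma:\quad V=\bar V+\varepsilon\,\frac{\cos(\phi+\omega/2)}{\sin(\omega/2)}+O(\varepsilon^2+\varepsilon\delta+\varepsilon^3/\delta), \tag{5}$$

*and every orbit converges either to $\Gamma$ or to one of finitely many fixed points.*

For large $\kappa$, about $\varepsilon/(\pi\delta)$ resonances carry fixed points. This number is unbounded in the range (4).

**Theorem 2.** *Let $\gamma=1$, $\delta_1=1.01\times10^{-3}$, $\delta_2=2\times10^{-4}$ and $\varepsilon=10^{-3}$, as in [5]. Then $T$ has an exponentially attracting invariant $C^1$ graph $\Gamma$ in the band $|V-\bar V|\le1.2\times10^{-3}$. Every orbit converges to $\Gamma$ or to one of the six fixed points.*

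**Theorem 3.** *Fix $\gamma\ge1$ and $\bar V>0$.*

*(a) For every $C_1>0$ and all sufficiently small $\varepsilon$, if $0<\delta\le C_1\varepsilon^{3/2}$, then $T$ has a compact invariant set of positive entropy on which $V=O(\sqrt\varepsilon)$.*

*(b) If $C_1$ is small enough, $T$ also has an attracting orbit of period two on which $V=O(\sqrt\varepsilon)$.*

Theorem 1 is proved in Sections 3.2-3.5, Theorem 2 in Section 3.6, and Theorem 3 in Section 3.7. In estimates made under (4), we take $C\ge1$, and the constants in $O$, $\lesssim$ and $\asymp$ depend only on $\gamma$ and $\bar V$. The symbol $o(1)$ tends to zero uniformly as $\delta_0,\varepsilon_0\to0$.

### 3.2. An Absorbing Window of Velocities

Substituting $V(t)=(2/\tau)v(t/\tau)$ in Eq.(1) gives

$$v'=\alpha-\tilde\alpha v^\gamma,\qquad\int_0^1v=1,\qquad \alpha=\delta\tau^2/2,\quad\tilde\alpha=\alpha(\omega/\tau)^\gamma .$$

By the implicit function theorem, $v$ is analytic in small $(\alpha,\tilde\alpha)$. Therefore

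$$\delta p=-\frac2\tau\big(1+O(\alpha+\tilde\alpha)\big),\qquad f=\tau-\omega^\gamma\tau^{1-\gamma}\big(1+O(\alpha+\tilde\alpha)\big). \tag{6}$$

These estimates hold on complex discs of radius $\tau/2$, so they may be differentiated.

Assume (4). Define the *window* by $\tau\le\Lambda:=4\kappa+4\omega$ and, if $\gamma>1$, by $V\le\delta^{-1/(\gamma-1)}$ as well. Then $\varepsilon\Lambda^2=o(1)$ and $\delta\Lambda^3=o(1)$, and $\alpha,\tilde\alpha=o(1)$ throughout the window.

By Eq.(6), $W-V>2\varepsilon$ at the slow end of the window. If $\gamma>1$, then $W-V<-2\varepsilon$ at the fast end. Both $W$ and $V-W$ increase with $V$. Thus every orbit enters the window and stays there, and the absolute value in Eq.(2) never acts.

In the window,

$$m=\frac{2+o(1)}{\delta\tau^2},\qquad m'=O(m/\tau),\qquad|\tau-\omega|\lesssim|f|\lesssim\tau+\tau^{1-\gamma}, \tag{7}$$

and $f'\asymp1$ for $\tau\ge\min(1,\omega/2)$. One iteration changes $V$ by the relative amount $O(\varepsilon\tau+\alpha+\tilde\alpha)$. Together with Eq.(3), this gives

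$$d_n=o(\tau_n),\qquad |d_n|\lesssim\delta\tau_n^2(\kappa+|\bar f_n|)=o(1). \tag{8}$$

### 3.3. Transport through the Resonances

We use a discrete form of the global removal of resonances of Dunnett, Laing and Taylor (see [10]). Set

$$H_n=G(\tau_n)+\kappa\cos(\phi_n+\tau_n/2),\qquad G'(\tau)=2m(\tau)\sin(\tau/2).$$

**Lemma 4.** *Suppose the $n$-th step lies in one cell, and let $M_n=\max|m'|/\min m$ on this step. Then*

$$H_n-H_{n-1}=2\sin(\bar\tau_n/2)\,(-\bar f_n+E_n), \tag{9}$$

$$|E_n|\le|\Delta p_n|\Big(\frac{d_n^2}{32}+\frac{M_n|d_n|}{6}\Big)+\kappa\Big(\frac{|d_n\cos\phi_n|}4+\frac{d_n^2}{32}\Big). \tag{10}$$

*Proof.* Drop the index $n$ and assume $d\ne0$, the other case being immediate. The cosine term changes by $-2\kappa\sin(\bar\tau/2)\sin(\phi+d/4)$. The change of $G$ is $2\Delta p$ times the mean of

$$\sin(\bar\tau/2)\cos(s/2)+\cos(\bar\tau/2)\sin(s/2)$$

over $|s|\le|d|/2$, with weight $m(\bar\tau+s)$.

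The mean of $\cos(s/2)$ is within $d^2/32$ of $1$. Pairing $s$ with $-s$ bounds the mean of $\sin(s/2)$ by $Md^2/24$. Since the step lies in one cell, $|\cot(\bar\tau/2)|\le4/|d|$. Hence $G$ changes by $2(1+\eta)\sin(\bar\tau/2)\Delta p$, with $|\eta|\le d^2/32+M|d|/6$. Eq.(3) and Taylor's formula for $\sin(\phi+d/4)$ finish the proof. ∎

Let $w_n=|\bar\tau_n-\omega|$. We need two conditions in the window, for some threshold $w_0>0$.

- **(T1)** We have $m\ge2.4\kappa$ and $|d_n|\le1$, and $\max m\le1.2\min m$ on each step.
- **(T2)** While $w_n>w_0$, the quantities $\bar\tau_n-\omega$ and $\bar f_n$ keep one common sign, and $|\bar f_n|$ is bounded away from zero. Also $|E_n|\le0.95|\bar f_n|$ on those steps that lie in one cell.

Under (4), both hold with $w_0=\sqrt\varepsilon$. Condition (T1) follows from Eqs.(7) and (8). Near $\omega$, Eq.(8) gives $|d_n|\lesssim\varepsilon+\delta w_n$. Thus $d_n=o(w_n)$ whenever $w_n>\sqrt\varepsilon$. This gives the sign condition and $|\bar f_n|\gtrsim w_n$. Finally, Eq.(10) yields

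$$|E_n|\lesssim o(|\bar f_n|)+\kappa\varepsilon\tau_n(1+\tau_n).$$

The last term is $o(w_n)$. For $\tau_n\le2\omega$ this follows from $\kappa\varepsilon=o(\sqrt\varepsilon)$, and for $\tau_n>2\omega$ from $\kappa\varepsilon\Lambda=o(1)$.

Now consider an orbit with $w_n>w_0$ for all $n$, and let $\sigma=-\operatorname{sign}\bar f_n$. At the resonance $2\pi k$ introduce

$$x_n=\sigma(\phi_n-2\pi kn),\qquad y_n=x_{n+1}-x_n=\sigma(\tau_n-2\pi k),\qquad\xi_n=x_n+y_n/2.$$

Thus $y>0$ is the side of the resonance toward which the drift $-\bar f_n$ pushes. We call $n$ a *reversal* at $k$ if $y_{n-1}\ge0\ge y_n$.

**Proposition 5.** *Assume (T1) and (T2). An orbit with $w_n>w_0$ for all $n$ either converges to a fixed point or is captured at some $k$. Captured means that there are infinitely many reversals at $k$, that $x_n$ is bounded, and that eventually*

$$8(\min m)\sin^2(y_n/4)\le2\kappa\sin^2(\xi_n/2). \tag{11}$$

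*Here the minimum is taken between $2\pi k$ and $\tau_n$. In particular, $|y_n|\le1.32|\sin(\xi_n/2)|$.*

*Proof.* Put

$$H^k_n=(-1)^k\big(H_n-G(2\pi k)\big)=\int_0^{y_n}2m\sin(s/2)\,ds+\kappa\cos\xi_n ,$$

where $m$ is evaluated at $2\pi k+\sigma s$. By Eq.(9), $H^k$ does not decrease on steps within $0\le y\le2\pi$, and does not increase on steps within $-2\pi\le y\le0$.

If $|y_n|\le2\pi$ and $H^k_n\le\kappa$, then Eq.(11) holds, and (T1) gives the stated bound on $|y_n|$. If moreover $y_n\neq0$, the segment from $x_n$ to $x_{n+1}$ avoids $2\pi\mathbb Z$. Otherwise we would have $\cos\xi_n\ge\cos(y_n/2)$, and so

$$H^k_n\ge4(\min m)(1-\cos(y_n/2))+\kappa\cos(y_n/2)>\kappa .$$

*At a reversal, $H^k_{n-1}\le\kappa$ and $H^k_n\le\kappa$.* Indeed, $\sigma\Delta p_n=\kappa\sin x_n+|\bar f_n|\le0$, so

$$|\Delta p_n|+|\bar f_n|\le\kappa|\sin x_n| . \tag{12}$$

Let $K=\kappa/\min m\le5/12$, with the minimum over the step, and let $s=\operatorname{dist}(x_n,2\pi\mathbb Z)$. Then $|y_{n-1}|,|y_n|\le K\sin s$. Both $\xi_{n-1}$ and $\xi_n$ are at distance at least $(1-K/2)s$ from $2\pi\mathbb Z$. Hence, at both indices,

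$$\kappa(1-\cos\xi)\ge\tfrac12\kappa(1-K/2)^2\sin^2s\ge0.6\,\kappa K\sin^2s\ge\tfrac12(\max m)y^2 .$$

This proves the claim.

After a reversal, $H^k\le\kappa$ persists as long as $y\le0$. Consequently:

$(*)$ Once $y_n\ge0$ at a resonance, $y\ge-1.32$ at that resonance forever.

Suppose there are infinitely many reversals at $k$. By $(*)$ applied to the next resonance, $y_n$ never reaches $2\pi$. After the first reversal, every run with $y\le0$ begins with a reversal, and every run with $y>0$ ends with one. Monotonicity of $H^k$ on these runs gives $H^k_n\le\kappa$ throughout. So $x_n$ cannot cross $2\pi\mathbb Z$, and the orbit is captured.

Otherwise each of the finitely many resonances in the window has finitely many reversals. Then $\tau_n$ eventually stays in the interior of one cell, and $H_n$ is monotone. It is also bounded. The only case to check is $\tau_n<2\pi$ with $\bar\tau_n<\omega$. There $H_n$ increases, while $G\to-\infty$ as $\tau\to0$, so $\tau_n$ stays away from $0$.

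Eq.(9) now gives $\sum|\sin(\bar\tau_n/2)|<\infty$. Thus $\sum|\tau_n-2\pi k|<\infty$ for an endpoint $2\pi k>0$ of the cell, and the orbit converges to a fixed point. ∎

For a captured orbit, it suffices to prove $\sum y_n^2<\infty$. Then $y_n\to0$ and $\kappa\sin\phi_n\to f(2\pi k)$, so the limit set of $x_n$ is both connected and finite.

### 3.4. Convergence of Captured Orbits

The next lemma is the only place where a large constant $C$ in (4) is needed. Exponentially accurate averaging goes back to Neishtadt [11], and we borrow the Newton interpolation of orbits from Gelfreich and Vieiro [12]. Here the interpolation is applied to the action. The resulting error is quadratic in the displacement, so it can be compared with the dissipation even near degenerate fixed points.

**Lemma 6.** *Under (4) with $C$ large, every captured orbit satisfies $\sum y_n^2<\infty$.*

*Proof.* Dividing Eq.(3) by $m(2\pi k)$ gives

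$$a(y_n)-a(y_{n-1})+b\,\bar c_n=K\sin x_n+F,\qquad\bar c_n=\tfrac12\big(c(y_n)+c(y_{n-1})\big). \tag{13}$$

Here $F$ is constant, $K=\kappa/m(2\pi k)\asymp\varepsilon k^2$, and $b=f'(2\pi k)/m(2\pi k)\asymp\delta k^2$. The functions $a$ and $c$ are analytic and uniformly bounded on $|y|<1$, and both equal $y+O(y^2)$. Since a reversal occurs, Eq.(12) gives $\kappa\gtrsim k$. Hence $b,|F|\lesssim K$.

Put $\mu=\sqrt K$ and $z_n=(x_n,y_n/\mu)$. By Eq.(11), the orbit lies in a real strip of bounded height. On a complex unit neighborhood of this strip, the map $\Psi:z_n\mapsto z_{n+1}$ is analytic and $\Psi-\mathrm{id}=O(\mu)$. Let $\ell_n=|z_{n+1}-z_n|=O(\mu)$.

Sums below run over $1\le n\le M$. The symbol $\mathcal B$ denotes any quantity bounded independently of $M$; it may depend on the parameters and the orbit.

*Step 1: displacements.* Multiply Eq.(13) by $y_n-y_{n-1}$ and sum by parts on the right. This gives $\sum(y_n-y_{n-1})^2\lesssim K\sum y_n^2+\mathcal B$. Therefore

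$$\sum\ell_n^2\lesssim\sum y_n^2+\mathcal B. \tag{14}$$

*Step 2: interpolation.* Define $g_0=\mathrm{id}$ and $g_{i+1}=g_i\circ\Psi-g_i$. The $j$-th forward difference of the orbit is $\Delta^jz_n=g_{j-1}(z_{n+1})-g_{j-1}(z_n)$. Apply Cauchy's estimate $j$ times, shrinking the neighborhood by $1/j$ each time. We obtain

$$|\Delta^jz_n|\le(C_2j\mu)^{j-1}\ell_n,\qquad1\le j\le N:=\lfloor c_2/\mu\rfloor,$$

with constants $C_2$ and $c_2$, where $c_2$ may be taken as small as we wish.

Let $Z_n(t)=(X_n,Y_n)(t)=\sum_{j=0}^N\binom tj\Delta^jz_n$. Then $Z_n(i)=z_{n+i}$ for $0\le i\le N$, and $X_{n+1}-X_n=\mu Y_n$. For complex $|t|\le4N$ we have $|\binom tj|\le(5N)^j/j!$. Hence, for small $c_2$,

$$|Z_n(t)-z_n|\lesssim N\ell_n,\qquad|Z_n(t)-z_n|\le1,\qquad X_n'(0)=y_n+O(\mu\ell_n). \tag{15}$$

*Step 3: the action.* With $\Phi'=a$, define

$$A(t)=\sum\big[\Phi(\mu Y_n(t))-K\cos X_n(t)+FX_n(t)\big].$$

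For integers $0\le i\le N$, the sums $A(i)$ and $A(0)$ differ only by end terms. Since $x_n$ is bounded, $A(i)-A(0)=\mathcal B$.

Taylor expansion, summation by parts and Eq.(13) give

$$A(t)-A(0)=b\sum\bar c_n\,(X_n(t)-x_n)+O\Big(\mu^2\sum|Z_n(t)-z_n|^2\Big)+\mathcal B.$$

So $|A(t)-A(0)|\lesssim\sum\ell_n^2+\mathcal B$ for $|t|\le4N$.

Interpolate $A-A(0)$ at $0,\dots,N$. The interpolating polynomial has derivative $\mathcal B$ at $0$. By Hermite's contour formula on $|t|=4N$, the derivative of the remainder at $0$ is at most $N!(3N)^{-N}\sup|A-A(0)|$. Thus

$$|A'(0)|\lesssim3^{-N}\sum\ell_n^2+\mathcal B. \tag{16}$$

On the other hand, $\bar c_n=y_n+O(\mu(\ell_n+\ell_{n-1}))$. By Eq.(15),

$$A'(0)=b\sum\bar c_nX_n'(0)+\mathcal B=b\sum y_n^2+O\Big(b\mu\sum\ell_n^2\Big)+\mathcal B. \tag{17}$$

Eqs.(14), (16) and (17) yield $\big(b-O(b\mu)-O(3^{-N})\big)\sum y_n^2\le\mathcal B$.

Finally,

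$$\mu\lesssim\sqrt\varepsilon\,\Lambda\lesssim\frac1{C\log(1/\varepsilon)}+\sqrt\varepsilon.$$

For large $C$ and small $\varepsilon$ this gives $3^{-N}\le\varepsilon^2=o(b)$. Letting $M\to\infty$ proves the lemma. ∎

### 3.5. Manifold-Based Analysis of the Energy Barrier

It remains to treat the orbits for which $w_n\le w_0$ at some time. From now on,

$$m_0=m(\omega),\qquad K=\kappa/m_0,\qquad b=f'(\omega)/m_0,\qquad p^\pm=(p\pm f/2)/m_0.$$

Eq.(3) reads $p^+(\tau_n)-p^-(\tau_{n-1})=K\sin\phi_n$. We work near an approximate invariant curve, in the Lagrangian manner of Levi and Moser [13].

**Approximate curve.** Let $h(\theta)=\theta+u(\theta)$ with $u$ periodic of mean zero, and put $r(\theta)=u(\theta+\omega)-u(\theta)$. The invariance error is

$$e(\theta)=p^+(\omega+r(\theta))-p^-(\omega+r(\theta-\omega))-K\sin h(\theta).$$

Take $u=u_1+u_2+\cdots$ to be a truncated Lindstedt series in powers of $K$, which cancels the nonzero harmonics of $e$ order by order. The term $u_n$ contains only harmonics $j\equiv n\pmod2$ with $0<|j|\le n$. On the $j$-th harmonic of $r$, the linear part of $e$ acts by a multiplier of modulus

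$$|2i\sin(j\omega/2)+b\cos(j\omega/2)|\ge s_j:=2|\sin(j\omega/2)|. \tag{18}$$

The mean $\langle e\rangle$ is controlled by an identity. The functions $h'\sin h$ and $r'p(\omega+r)$ have mean zero, so

$$\langle h'e\rangle=\frac1{2m_0}\big\langle\big(h'(\theta)+h'(\theta+\omega)\big)f(\omega+r)\big\rangle. \tag{19}$$

**Coordinates.** Write $\phi_n=h(\theta_n)$, and denote one iteration by $\theta'=\theta+\omega+\rho$. Define

$$c^\pm(\theta,\theta')=(p^\pm)'\big(h(\theta')-h(\theta)\big)\,h'(\theta)h'(\theta'),\qquad D=\partial_\theta+\partial_{\theta'},$$

$$I=\int_0^\rho c^+(\theta,\theta+\omega+s)\,ds=h'(\theta)\big[p^+(\tau)-p^+(\omega+r(\theta))\big].$$

Since $p^+=-V/(\delta m_0)$, the pair $(\theta,I)$ is a coordinate system, with $I$ affine in $V$. Subtracting the definition of $e(\theta')$ from the equation of motion gives

$$I'=J-\hat e(\theta'),\qquad J=\int_0^\rho c^-(\theta'-\omega-s,\theta')\,ds,\qquad\hat e=h'e. \tag{20}$$

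The point $(\theta'-\omega-s,\theta')$ is $(\theta,\theta+\omega+s)$ shifted by $\rho-s$ along the diagonal. Suppose that $c^-\le(1-\beta)c^+$ and $|D\log c^\pm|\le L$ on a strip $|\rho|\le\rho_1$. Then, on this strip,

$$|J|\le(1-\beta)\Big|\int_0^\rho e^{L|\rho-s|}c^+(\theta,\theta+\omega+s)\,ds\Big|. \tag{21}$$

**Cone condition.** Let $I_D$ and $J_D$ be the integrals defining $I$ and $J$, with $c^\pm$ replaced by $Dc^\pm$. Put $\lambda=c^-/c^+$ at $(\theta,\theta')$; this is the Jacobian determinant in these coordinates. Differentiating Eq.(20), a tangent vector of slope $S=dI/d\theta$ satisfies

$$g:=\frac{d\theta'}{d\theta}=1+\frac{S-I_D}{c^+},\qquad S'=\frac\lambda gS+q,\qquad q=J_D-I_D+\Big(1-\frac\lambda g\Big)I_D-\hat e'. \tag{22}$$

The same diagonal shift gives

$$|I_D|\le L|I|,\qquad|J_D-I_D|\le|\rho|\sup|D(c^+-c^-)|+\tfrac12\rho^2\sup|D^2c^-|. \tag{23}$$

Suppose that the annulus $|I|\le I_1$ is mapped into itself. Suppose also that on it, for $|S|\le S_0$,

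$$\lambda\le\lambda_0<g_0^2\le1,\qquad g\ge g_0>0,\qquad|q|\le(1-\lambda_0/g_0)S_0. \tag{24}$$

Then graphs with Lipschitz constant at most $S_0$ are mapped to such graphs. Vertical distances between them contract by the factor $\lambda/g<1$, and slope differences by $\lambda/g^2<1$. The graph transform therefore has a unique fixed graph $\Gamma$, which is $C^1$ by the invariant section theorem [14]. Each point of the annulus lies on a horizontal graph, so its orbit approaches $\Gamma$ exponentially.

**Proof of Theorem 1.** Here $K\asymp\varepsilon$, $b\asymp\delta$ and $K^3=o(b^2)$. Since $\omega\notin\pi\mathbb Z$, we have $s_1,s_2>0$, and we may take $u=u_1+u_2$. Then $e-\langle e\rangle=O(K^3)$ in $C^1$. As $\langle r\rangle=0$, the right side of Eq.(19) is $O(bK^2)$. Hence

$$\hat e=O(K^3+bK^2),\qquad\hat e'=O(K^3).$$

Near $\rho=0$ we have $c^\pm\asymp1$ and $\beta\asymp b$. The quantities $L$ and $D^2c^-$ are $O(K)$, and $D(c^+-c^-)=O(bK)$.

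If $w_n\le\sqrt\varepsilon$, then $|I|\lesssim\sqrt\varepsilon$. On such a strip, $L|\rho|\lesssim\varepsilon^{3/2}=o(b)$. Eqs.(20) and (21) give $|I'|\le(1-\beta/2)|I|+\sup|\hat e|$. The orbit thus enters a forward invariant annulus with $I_1=O(K^3/b+K^2)$.

On this annulus, take $S_0$ to be a large multiple of $K^3/b$. Then $S_0=o(b)$ and $g=1+o(b)$, and Eq.(23) gives $q=O(K^3)$. Thus (24) holds, and the orbit converges to $\Gamma$.

Every other orbit converges to a fixed point, by Proposition 5 and Lemma 6. Eq.(5) follows from the bound on $I_1$, from $\delta m_0K=2\varepsilon$, and from

$$r=-\frac{K\cos(\theta+\omega/2)}{2\sin(\omega/2)}+O(K^2+bK).\qquad∎$$

### 3.6. Verification at the Reference Parameters

We now prove Theorem 2 by making the constants explicit. Here $\omega=10.1$, $\kappa=10$ and $f=\tau-\omega$. Solving Eq.(1) gives

$$p=\text{const}+10^4\Big(\frac1\omega-\frac1\tau\Big)\chi\Big(\frac{\delta_1\tau}2\Big),\qquad\chi(s)=s\coth s=1+\frac{s^2}3-\cdots. \tag{25}$$

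Take the window $\tau\le20.2$. It is absorbing and forward invariant because $f(20.2)>\kappa$. It contains the resonances $k=1,2,3$, each of which carries two fixed points. In the window, $m$, $m'$ and $m''$ agree with $10^4\tau^{-2}$ and its derivatives to a relative error below $2\times10^{-4}$.

**Conditions (T1) and (T2).** Put $a=1.001\times10^{-4}\,\bar\tau^2$ and $w=|\bar\tau-\omega|\le10.1$. Then $|d|\le a|\Delta p|$ and $|\Delta p|\le10|\sin\phi|+w$. It follows that

$$m\ge24.5,\qquad|d|\le0.041\bar\tau,\qquad M_n\le2.3/\bar\tau,$$

and (T1) holds. Using $|\sin\phi\cos\phi|\le1/2$ in Eq.(10), we get

$$|E|\le\frac{(20+w)a^2(10+w)^2}{32}+\frac{2.3\,a(10+w)^2}{6\bar\tau}+2.5\,a(5+w).$$

The right side increases with $\bar\tau$, so we may put $\bar\tau=10.1+w$. It then becomes a convex polynomial in $w\ge0$, which is below $0.187$ at $w=0.2$ and below $2.5$ at $w=10.1$. Hence $|E|\le0.95w$ for $w\ge0.2$.

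All steps have length below $0.83$, and those with $w\le0.7$ have length below $0.13$. So $\bar\tau_n$ cannot jump over the zone $w\le0.2$. Thus (T2) holds with $w_0=0.2$.

**Captured orbits.** Multiply Eq.(3) by $d_n$ and sum. The friction term telescopes, and summation by parts gives

$$\sum d_n\Delta p_n=-\kappa\sum2y_n\sin(y_n/2)\cos\xi_n+\mathcal B\le\kappa\sum y_n^2(-\cos\xi_n)_++\mathcal B. \tag{26}$$

Next multiply Eq.(3) by $\bar\tau_n-2\pi k$ and sum. Since $x_n$ is bounded, $\sum\bar y_n=\mathcal B$. The three remaining terms are as follows.

- The friction contributes $\sum\bar y_n^2=\sum y_n^2-\frac14\sum d_n^2+\mathcal B$.
- The term $(\bar\tau_n-2\pi k)\Delta p_n$ differs from the telescoping integral $\int(\tau-2\pi k)\,dp$ over the step by at most $\max|m'|\,|d_n|^3/12$.
- The forcing contributes $\kappa\sum y_n\cos(y_n/2)\sin\xi_n+\mathcal B$. Here $\sum2\sin(y_n/2)\sin\xi_n$ telescopes, and $|y\cos(y/2)-2\sin(y/2)|\le|y|^3/12$.

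The bounds above give $d^2/4+\max|m'|\,|d|^3/12\le0.019\,d\,\Delta p$. With Eq.(26), we obtain

$$\sum y_n^2\le\sum y_n^2\Big[\frac{10}{12}|y_n\sin\xi_n|+0.19(-\cos\xi_n)_+\Big]+\mathcal B.$$

Put $t=|\cos(\xi_n/2)|$. By Proposition 5, the bracket is at most $2.2(t-t^3)+0.19(1-2t^2)_+$, which is below $0.93$ on $[0,1]$. Hence $\sum y_n^2<\infty$.

**Approximate curve.** We have $98.03<m_0<98.04$, $K<0.10201$ and $b<0.010201$. The divisors satisfy $s_1>1.887$, $s_2>1.25$, $s_3>1.058$ and $s_4>1.95$. By Eq.(25),

$$\frac{p(\omega+r)-p(\omega)}{m_0}=r+\sum_{j\ge2}p_jr^j,\qquad|p_j|\le10^{1-j}.$$

Take $u=u_1+\dots+u_4$. Let $R_n$ and $U_n$ bound the norms of $r_n$ and $u_n$, where the norm $\|\cdot\|$ is the sum of the moduli of the Fourier coefficients. By Eq.(18), we may take $R_1\ge K/s_1$ and

$$R_2\ge\frac{KU_1}{2s_2}+\frac{R_1^2}{20},\qquad R_3\ge\frac{K(U_2+U_1^2/2)}{s_3}+\frac{R_1R_2}5+\frac{R_1^3}{100},$$

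$$R_4\ge\frac{K(U_3+U_1U_2+U_1^3/6)}{s_2}+\frac{2R_1R_3+R_2^2}{10}+\frac{3R_1^2R_2}{100}+\frac{R_1^4}{1000}.$$

The factors $1/2$ in $R_2$ come from discarding the mean. Each $U_n$ is $R_n$ divided by the smallest divisor at that order. The following values are admissible.

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $R_n$ | $0.0541$ | $1.32\times10^{-3}$ | $1.58\times10^{-4}$ | $1.71\times10^{-5}$ |
| $U_n$ | $0.0287$ | $1.06\times10^{-3}$ | $1.5\times10^{-4}$ | $1.37\times10^{-5}$ |

Consequently,

$$\|r\|\le0.0556,\quad\|u\|\le0.03,\quad\|u'\|\le0.0314,\quad\|u''\|\le0.035,\quad\|u'''\|\le0.043.$$

Let $U(z)=\sum U_nz^n$ and $R(z)=\sum R_nz^n$. For $n\ge5$, the term of order $n$ in $e$ is a trigonometric polynomial of degree at most $n$. Its norm is at most the coefficient $B_n$ of $z^n$ in $Kze^U+2R^2/(10-R)$.

Direct expansion gives $B_5\le2.44\times10^{-6}$. Since $U(10)=0.68$ and $R(10)=1.002$,

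$$\sum_{n\ge6}B_n10^n\le10K(e^{0.68}-1.68)+\frac{2(1.002)^2}{8.998}<0.53.$$

Therefore $\|e-\langle e\rangle\|\le3\times10^{-6}$ and $\|e'\|\le1.54\times10^{-5}$.

For linear $f$, the right side of Eq.(19) equals $b\langle u'(\theta)u(\theta+\omega)\rangle$. Its modulus is at most $b\|u\|\|u'\|/2$. Hence $|\langle e\rangle|\le5\times10^{-6}$, and

$$|\hat e|\le8.3\times10^{-6},\qquad|\hat e'|\le1.62\times10^{-5}. \tag{27}$$

**Basin.** On the strip $|\rho|\le0.3$ we have $9.73\le\tau\le10.47$. So $\lambda=(m-\frac12)/(m+\frac12)\le1-\beta$ with $\beta=0.0094$. Also

$$D\log c^\pm=\frac{m'}{m\pm\frac12}\big(u'(\theta')-u'(\theta)\big)+\frac{u''(\theta)}{h'(\theta)}+\frac{u''(\theta')}{h'(\theta')}.$$

The first term is at most $0.207\times2\times0.0314<0.0130$. In $u''(\theta)+u''(\theta')$, the term $u_1$ contributes at most $2U_1|\cos((\omega+\rho)/2)|<0.0270$, and the other terms contribute at most $0.0117$. The denominators $h'$ add at most $0.0023$. Thus we may take $L=0.054$.

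The logarithmic derivative in $s$ of the weight $c^+(\theta,\theta+\omega+s)$ is at most $0.25$ in modulus. So the weight in Eq.(21) varies by a factor of at most $1.08$, and the weighted mean of $|\rho-s|$ is at most $0.51|\rho|$. This gives

$$|J|\le(1-\beta)(1+0.028|\rho|)|I|.$$

The mean of $(p^+)'$ between $\omega+r$ and $\tau$ is at least $0.964$. Hence $|I|\ge0.9686^2\times0.964\,|\rho|\ge0.904|\rho|$. The annulus $|I|\le0.271$ therefore lies in the strip, and on it

$$|I'|\le|I|-0.0094|I|+0.031I^2+8.3\times10^{-6}.$$

The right side increases with $|I|$, and it is less than $|I|$ for $10^{-3}\le|I|\le0.271$. All these orbits thus enter the forward invariant annulus with $I_1=10^{-3}$.

If $w_n\le0.2$, one of $\tau_{n-1}$ and $\tau_n$ is within $0.2$ of $\omega$. At that time,

$$|I|\le1.0314\times1.026\times(0.2+0.0556)<0.271,$$

where $1.026$ bounds the means of $(p^+)'$ from $\omega$ to $\tau$ and from $\omega$ to $\omega+r$. So every orbit not covered by Proposition 5 enters the thin annulus.

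**Cone condition.** For $|I|\le10^{-3}$ we have $|\rho|\le1.11\times10^{-3}$ and $|\tau-\omega|\le0.057$. It follows that

$$c^+\ge0.93,\qquad0.9897\le\lambda\le0.99,\qquad|D(c^+-c^-)|\le7.4\times10^{-4},\qquad|D^2c^-|\le1.$$

Take $S_0=0.004$. Then $|g-1|\le0.0044$ and $|1-\lambda/g|\le0.015$. Eqs.(22), (23) and (27) give

$$|q|\le(0.083+0.062+0.081+1.62)\times10^{-5}<1.9\times10^{-5}.$$

With $\lambda_0=0.99$ and $g_0=0.9956$, we have $\lambda_0<g_0^2$ and $(1-\lambda_0/g_0)S_0>2.2\times10^{-5}$. So (24) holds.

Finally, $|\tau-\omega|\le0.057$ implies $|V-\bar V|\le1.2\times10^{-3}$. This proves Theorem 2. ∎

### 3.7. A Third Type of Behavior below the Threshold

**Proof of Theorem 3.** It suffices to consider sequences with $\varepsilon\to0$ and $\delta/\varepsilon^{3/2}\to c_0\in[0,C_1]$. Fix $K>0$, and choose integers $k$ with $\varepsilon(2\pi k)^2\to K$. Then $V\asymp\sqrt\varepsilon$ near this resonance, and $\alpha,\tilde\alpha\to0$.

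Use the coordinates $x=\phi$ and $y=\tau-2\pi k$, and divide Eq.(3) by $m(2\pi k)$. By Eq.(6), $T$ converges in $C^1$ on compact sets to the area-preserving map

$$T_0:\quad x'=x+y,\qquad y'=y+K(\sin x'-\vartheta),\qquad\vartheta=c_0\sqrt K/2. \tag{28}$$

*Part (a), $c_0=0$.* Take $K$ large and use the anti-integrable limit [15]. For each sequence in $\{0,\pi\}^{\mathbb Z}$, the equation $K\sin x_n=x_{n+1}-2x_n+x_{n-1}$ has a unique nearby solution, by contraction in $\ell^\infty$. The same contraction works for $C^1$-close recurrences. So $T$ contains a full shift on two symbols.

*Part (a), $c_0>0$.* Choose $K$ so that $\vartheta=1-\nu^2$, with $\nu>0$ small and fixed. With $x=\pi/2+\nu X$, Eq.(28) becomes

$$X_{n+1}-2X_n+X_{n-1}=K\nu\big(1-X_n^2/2+O(\nu^2)\big).$$

This is a discretization, with step $\sqrt{K\nu}$, of $\ddot X=1-X^2/2$. That flow has a saddle with a homoclinic loop. The iterate of $T_0$ of order $\lfloor(K\nu)^{-1/2}\rfloor$ is $C^1$-close to the time-one map of the flow. Hence compact arcs of the stable and unstable manifolds of the saddle of $T_0$ are $C^1$-close to the loop. Over a fixed regular arc of the loop, they are analytic graphs containing many fundamental domains.

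Ushiki's theorem [16] states that a biholomorphic map of $\mathbb C^2$ preserving $\mathbb R^2$ has no saddle connection. So the two graphs do not coincide.

Suppose they did not cross. Join them by a short transversal, which together with the two arcs from the saddle bounds a disc. The image of this disc would differ from it by the region between the graphs from the transversal to its image. That region has positive area and is either entirely added or entirely removed. This contradicts area preservation.

Thus the manifolds cross topologically, and the crossing persists for $T$. By the theorem of Burns and Weiss [17], a topological crossing of the stable and unstable manifolds of a saddle of a surface diffeomorphism produces a compact invariant set of positive entropy. This proves (a).

*Part (b).* For $K=1$ and $\vartheta=0$, the orbit $(0,\pi)\mapsto(\pi,\pi)$ of $T_0$ has period two on the cylinder. The trace of $DT_0^2$ there is $2-K^2=1$, so its multipliers are nonreal. The orbit and this property persist for small $c_0$ and for the nearby maps $T$. Since $0<\det DT<1$, both multipliers of the perturbed orbit have modulus less than one. ∎

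## 4. Conclusions

The energy barrier of the charged particle system has been shown to exist as an attracting $C^1$ spanning curve, whose position is given by Eq.(5). Together with the fixed points, it accounts for the limit behavior of every orbit. This holds at the parameters simulated in [5], and for all drag exponents $\gamma\ge1$ in the range (4).

The limit of this picture is set by the slow resonances at $V\asymp\sqrt\varepsilon$. There, chaotic orbits appear for $\delta=O(\varepsilon^{3/2})$, and period-two attractors appear when $\delta/\varepsilon^{3/2}$ is small. We have not determined whether $\log(1/\varepsilon)$ is the exact correction to the exponent $3/2$. The resonant values $\omega\in\pi\mathbb Z$, and the model that includes the displacement of the block, are not covered by Theorem 1.

## References

[1] E. Fermi, "On the origin of the cosmic radiation," *Physical Review,* vol. 75, pp. 1169-1174, 1949.

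[2] E. D. Leonel and P. V. E. McClintock, "Effect of a frictional force on the Fermi-Ulam model," *Journal of Physics A,* vol. 39, pp. 11399-11415, 2006.

[3] D. F. Tavares, E. D. Leonel, and R. N. Costa, "Non-uniform drag force on the Fermi accelerator model," *Physica A,* vol. 391, pp. 5366-5374, 2012.

[4] D. G. Ladeira and E. D. Leonel, "Dynamics of a charged particle in a dissipative Fermi-Ulam model," *Communications in Nonlinear Science and Numerical Simulation,* vol. 20, pp. 546-558, 2015.

[5] H. Zhang, P. Luo, and H. Ding, "Energy transport property of charged particles with time-dependent damping force via manifold-based analysis approach," arXiv preprint, January 2017.

[6] R. Calleja, A. Celletti, and R. de la Llave, "A KAM theory for conformally symplectic systems: efficient algorithms and their validation," *Journal of Differential Equations,* vol. 255, pp. 978-1049, 2013.

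[7] J. E. Massetti, "Attractive invariant circles à la Chenciner," arXiv:2306.13476, 2023.

[8] D. Kong, J. E. Massetti, and L. Wang, "Quantitative persistence and regularity of invariant graphs for dissipative twist maps," arXiv:2610.35068, 2026.

[9] J. Zhang and R. Zhou, "The breakdown of invariant graphs for dissipative standard maps," arXiv:2611.40312, 2026.

[10] A. J. Lichtenberg and M. A. Lieberman, *Regular and Chaotic Dynamics,* 2nd ed., Springer, 1992.

[11] A. I. Neishtadt, "The separation of motions in systems with rapidly rotating phase," *Journal of Applied Mathematics and Mechanics,* vol. 48, pp. 133-139, 1984.

[12] V. Gelfreich and A. Vieiro, "Interpolating vector fields for near identity maps and averaging," arXiv:1711.01983, 2017; "On exponentially accurate approximation of a near the identity map by an autonomous flow," arXiv:2411.03188, 2024.

[13] M. Levi and J. Moser, "A Lagrangian proof of the invariant curve theorem for twist mappings," *Proceedings of Symposia in Pure Mathematics,* vol. 69, pp. 733-746, 2001.

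[14] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds,* Lecture Notes in Mathematics, vol. 583, Springer, 1977.

[15] S. Aubry and G. Abramovici, "Chaotic trajectories in the standard map. The concept of anti-integrability," *Physica D,* vol. 43, pp. 199-219, 1990.

[16] S. Ushiki, "Sur les liaisons-cols des systèmes dynamiques analytiques," *Comptes Rendus de l'Académie des Sciences de Paris,* vol. 291, pp. 447-449, 1980.

[17] K. Burns and H. Weiss, "A geometric criterion for positive topological entropy," *Communications in Mathematical Physics,* vol. 172, pp. 95-118, 1995.
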